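\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\V}{{\cal V}}
\newcommand{\B}{{\cal B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}
\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\bf Classification of Asymptotic Isometries\\[2mm]
in Two Dimensional\\[2mm]
Anti-de Sitter Dilaton Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

\begin{abstract}
We determine which asymptotic isometries of two dimensional anti-de Sitter
dilaton gravity can carry nontrivial conserved charges. We allow general
potentials, and every boundary condition in the conformal gauge which fixes the
leading term of the metric and conserves the symplectic form. With the
canonical symplectic form, $SO(1,2)$ has a nonsinglet representation if and
only if the Weyl invariant potential grows quadratically, as it does in the
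Jackiw-Teitelboim model. In all other two-derivative models only time
translation can act nontrivially. In the exceptional models we find all time
independent boundary conditions which have a second symmetry. The criterion
extends to actions with arbitrary dependence on $(\nabla\phi)^2$. When local
boundary terms are added, a nonsinglet symmetry containing time translation
still lies in $SO(1,2)$, so the Virasoro symmetry is never realized
nontrivially. This bound is attained in every model, with positive energy.
\end{abstract}
\end{titlepage}

\section{Introduction}

Three dimensional gravity on anti-de Sitter (AdS) space has more symmetry at
infinity than its vacuum has. Brown and Henneaux found two Virasoro algebras of
conserved charges \cite{BH}, and this later became part of the AdS/CFT
correspondence \cite{M}. In two dimensions the asymptotic form of the AdS
metric is likewise invariant under all reparametrizations of the boundary time.
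One may ask which of them are symmetries of a closed gravitational system, with
conserved charges that distinguish between solutions. Such a representation is
called nonsinglet.

Hotta \cite{Ho} studied this question for the action
\begin{equation}
S=\frac{1}{16\pi G}\int d^2x\sqrt{-g}
\left[\phi R+U(\phi)(\nabla\phi)^2+V(\phi)\right]\label{UV}
\end{equation}
with
\begin{equation}
U=4\lambda,\qquad V=\frac{\mu^2}{4\lambda}\left(U_oe^{8\lambda\phi}-1\right).
\label{hotta}
\end{equation}
This family contains Liouville gravity ($U_o=0$) and the Jackiw-Teitelboim (JT)
model \cite{JT} ($U_o=1$, $\lambda\to0$). He examined two boundary conditions.
Under one of them all charges vanish, and under the other only time translation
survives. For the JT model alone he obtained a nonsinglet representation of the
AdS isometry $SO(1,2)$, by joining a continuum of canonical sectors. Its energy
is negative.

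Here we answer the question for all $U$ and $V$ which give an AdS boundary,
provided that $V$ has a fixed sign near that boundary. We also allow every
conservative boundary condition, that is, every one under which the symplectic
form is finite and conserved. Define
\begin{equation}
\chi=\int^\phi U\,d\phi,\qquad w=\int^\phi e^{-\chi}\,V\,d\phi .\label{w}
\end{equation}
We say that a model is of \emph{JT class} if $\phi$ diverges at the boundary
and $w/\phi^2$ has a finite positive limit there. This turns out to be
equivalent to the convergence of $\int U d\phi$ at the boundary. We prove the
following results. The first three refer to the canonical symplectic form of
the bulk action.

\begin{itemize}
\item[(A)] Outside the JT class, a nonsinglet asymptotic isometry algebra is
one dimensional, whatever the boundary condition.

\item[(B)] In the JT class, a boundary condition invariant under time
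translation and one more generator is contained in a member of an explicit
two-parameter family. These members carry canonical nonsinglet representations
of $SO(1,2)$. In global time their energy is necessarily negative.

\item[(C)] For actions with arbitrary dependence on $(\nabla\phi)^2$, a single
limit decides whether $SO(1,2)$ has a nonsinglet representation.

\item[(D)] With arbitrary local boundary terms, a nonsinglet algebra containing
time translation is a subalgebra of $so(1,2)$.

\item[(E)] Every model has a local boundary term for which $SO(1,2)$ is
realized canonically, in a nonsinglet representation of positive energy.
\end{itemize}

Thus (A), (B) and (C) give the exact range of the obstruction found in
\cite{Ho}. Results (D) and (E) show that boundary terms can always remove the
obstruction for $SO(1,2)$, and can never remove it for the Virasoro symmetry.

Let us describe the relation to other work. Virasoro algebras have been
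obtained in the JT model from time averages of charges which are not conserved
\cite{CM,Men}, and with the boundary dilaton fixed one obtains the Schwarzian
theory \cite{MSY}. Further boundary conditions for this model are given in
\cite{Men,GM,GIKY}. Particular boundary conditions for other models are
constructed in \cite{EVV,EGVV}, and for the family (\ref{hotta}) in \cite{Va}.
Integrable but nonconserved charges for general potentials are found in
\cite{RZ}. These works start from a chosen boundary condition. We know of no
earlier criterion or classification which covers all conservative ones. The
statement closest to (D) is the observation in \cite{Men} that the JT model has
at most three canonical charges on a time slice. Result (D) allows any number
of additional boundary fields and also identifies the algebra.

Several of our tools are known, and we rederive them in the form needed. The
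mass and the Killing time were used as canonical variables in \cite{K,KL}, and
the accompanying boundary pair appears in \cite{RZ,EGVV}. The conformal
mechanics of de Alfaro, Fubini and Furlan \cite{DFF} was found on the boundary
of the JT model in \cite{CCKM}. It was related to a boundary kinetic term in
\cite{Men}. Our boundary action for (E) combines this mechanics with a term of
the type used in \cite{EGVV}.

The analysis is classical and concerns one boundary. As in \cite{Ho}, we use
the conformal gauge and fix the leading term of the metric. Symmetry parameters
are independent of the fields unless we say otherwise. Constant dilaton
solutions, whose charges are trivial \cite{GSV}, are not considered.

\section{AdS Space and Its Asymptotic Isometries}

We write the metric as
\begin{equation}
ds^2=-e^{2\rho}dx^+dx^-,\qquad x^\pm=t\pm x ,
\end{equation}
with $x<0$ and the boundary at $x=0$. The time $t$ runs over an open interval
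$I$, which may be the whole line. Dots and primes denote $\p_t$ and $\p_x$. The
metric is asymptotically AdS if
\begin{equation}
\mu^2x^2e^{2\rho}\to1\qquad(x\to0).\label{aads}
\end{equation}
This is weaker than the fall-off imposed in \cite{Ho}. It is preserved by the
vector field $\e(x^+)\p_++\e(x^-)\p_-$ for any smooth function $\e$. The Lie
bracket is $[\e,\eta]=\e\dot\eta-\eta\dot\e$, and $\e=1$ is time translation.

For a real constant $\nu$ let $\s_\nu$ be the space of solutions of
\begin{equation}
\dddot\e+4\nu\dot\e=0.\label{snu}
\end{equation}
It is a Lie algebra isomorphic to $so(1,2)$. For $\nu=\mu^2/4$ it is spanned by
$1$, $\cos\mu t$ and $\sin\mu t$, and consists of the Killing vectors of the
global AdS metric $e^{2\rho}=1/\sin^2\mu x$. The cases $\nu=0$ and $\nu<0$
correspond in the same way to the Poincar\'e and black hole charts.

We first find which Lie algebras $\g$ of smooth functions $\e$ can contain
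$\e=1$. This is a version of Lie's classification on the line \cite{Lie}, in
which neither analyticity nor finite dimension is assumed. We say that $\e$ has
\emph{order} $n$ at $t_0$ if its first nonvanishing derivative there is the
$n$-th.

Since $\dot\e=[1,\e]$ lies in $\g$, the occurrence of order $n$ at a point
implies that of all lower orders. If $\e$ has order $n\geq3$, then
$[\e,\dot\e]$ has order $2n-2>n$, so all orders occur at that point.

Suppose that this happens nowhere. Let $d\leq3$ be the largest number of orders
occurring at one point $t_0$. Choose $\e_0,\dots,\e_{d-1}\in\g$ of orders
$0,\dots,d-1$ there, and let $J$ be the largest interval around $t_0$ on which
their Wronskian $\Delta$ is nonzero. Take $\eta\in\g$ and $t\in J$. By
subtracting a combination of the $\e_i$ we can make $\eta$ and its first $d-1$
derivatives vanish at $t$. The $d$-th derivative then vanishes too, because
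order $d$ does not occur. Hence $\eta$ obeys on $J$ the linear equation of
order $d$ solved by the $\e_i$, and is a constant combination of them.

In particular $\dot\e_i=\sum_jA_{ij}\e_j$ on $J$ with a constant matrix $A$.
Then $\dot\Delta=({\rm tr}A)\Delta$, so $\Delta$ cannot vanish at an end of
$J$, and $J=I$. Therefore $\g$ is the solution space of an equation of order
$d$ with constant coefficients, one of whose solutions is $\e=1$.

For $d=1$ the algebra lies in every $\s_\nu$. For $d=2$ the equation is
$\ddot\e=\gamma\dot\e$, which implies (\ref{snu}) with $\nu=-\gamma^2/4$. For
$d=3$ it is $\dddot\e+p\ddot\e+4\nu\dot\e=0$. Consider the bracket $b$ of the
two solutions with initial data $(\e,\dot\e,\ddot\e)=(0,1,0)$ and $(0,0,1)$. At
the initial point it has $\dot b=0$, $\ddot b=1$ and $\dddot b=-2p$, so it
solves the same equation only if $p=0$. We have proved the following.

\medskip\noindent
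{\bf Lemma.} {\it If $1\in\g$, then either all orders occur at some point of
$I$, or $\g\subset\s_\nu$ for some $\nu$. In the second case the orders
$0,\dots,\dim\g-1$ occur at every point.}

\section{General AdS Dilaton Gravity}

We set $8\pi G=1$ and consider the generalized dilaton gravity of \cite{GRZ},
\begin{equation}
S=\int d^2x\sqrt{-g}\left[\frac12\phi R+\V(\phi,Y)\right],\qquad
Y=(\nabla\phi)^2,\label{gen}
\end{equation}
where $\V$ is smooth. The models (\ref{UV}) have $2\V=UY+V$. We treat solutions
with $Y>0$ near the boundary. We may assume $\phi'>0$, since reversing the
signs of $\phi$ and $\V$ changes only the overall sign of the action and of the
charges.

With the Gibbons-Hawking term included, the Lagrangian in the conformal gauge
is
\begin{equation}
L=-\dot\phi\dot\rho+\phi'\rho'+e^{2\rho}\V,\qquad
Y=-4e^{-2\rho}\p_+\phi\,\p_-\phi .\label{L}
\end{equation}
Writing $\V_Y=\p\V/\p Y$, the equations for the metric are
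\begin{align}
\p_+\p_-\phi&=2\left(\V/Y-\V_Y\right)\p_+\phi\,\p_-\phi,\label{e1}\\
\p_\pm^2\phi&=2\left(\p_\pm\rho+\V_Y\p_\pm\phi\right)\p_\pm\phi.\label{e2}
\end{align}
The dilaton equation follows from these by the Bianchi identity.

Let us solve them. Differentiating $\ln Y$ and using (\ref{e1}) and (\ref{e2})
gives $\p_\pm Y=2\V\p_\pm\phi$. Thus $Y=Y(\phi,M)$, where the constant $M$
labels the solutions of $\p_\phi Y=2\V(\phi,Y)$. We call $M$ the mass. Any
smooth labelling with $\p_MY<0$ may be used. The function
\begin{equation}
W(\phi,M)=-\frac{2Y}{\p_MY}>0
\end{equation}
satisfies $\p_\phi\ln W=2(\V/Y-\V_Y)$. So (\ref{e1}) says that $\p_+\p_-y=0$,
where
\begin{equation}
y=-\int_\phi^{\phi_\infty}\frac{d\phi}{W}\label{y}
\end{equation}
and $\phi_\infty\leq\infty$ is the boundary value of the dilaton.

We call (\ref{gen}) an \emph{AdS model} if, for $M$ in an open interval, the
integral (\ref{y}) converges to a smooth function of $\phi$ and $M$, and
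\begin{equation}
\mu^2y^2W^2/Y\to1\qquad(y\to0).\label{model}
\end{equation}
We write the inverse of (\ref{y}) as $\phi=\Phi(y,M)$, so that $\p_y\Phi=W$.
The solutions which reach $y=0$ at $x=0$ are
\begin{equation}
y=\frac{F(x^+)-F(x^-)}{2},\qquad\phi=\Phi(y,M),\qquad
e^{2\rho}=\frac{W^2}{Y}\dot F(x^+)\dot F(x^-),\label{sol}
\end{equation}
with $\dot F>0$. By reversing the steps one sees that every such pair $(M,F)$
gives a solution, and (\ref{model}) ensures (\ref{aads}). We shall also use
\begin{equation}
T=\frac{F(x^+)+F(x^-)}{2},\qquad
\beta=\frac12\ln\frac{\dot F(x^+)}{\dot F(x^-)},\qquad
a(t)=\frac{1}{\dot F(t)} .
\end{equation}
Here $T$ is the Killing time, and $\beta$ is the boost angle of the dilaton
gradient:
\begin{equation}
\phi'=e^\rho\sqrt Y\cosh\beta,\qquad\dot\phi=e^\rho\sqrt Y\sinh\beta .
\label{beta}
\end{equation}
The transformations of section 2 act by
\begin{equation}
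\delta_\e M=0,\qquad\delta_\e F=\e/a,\qquad\delta_\e a=\e\dot a-\dot\e a .
\label{act}
\end{equation}

Next we compute the symplectic structure. The variation of (\ref{L}) contains
the total derivative $\p_t\theta^t+\p_x\theta^x$, with
\begin{equation}
\theta^t=-\dot\phi\,\delta\rho-(\dot\rho+2\V_Y\dot\phi)\delta\phi,\qquad
\theta^x=\phi'\delta\rho+(\rho'+2\V_Y\phi')\delta\phi .
\end{equation}
The first of these is the canonical one-form
$\Pi_\rho\delta\rho+\Pi_\phi\delta\phi$. Inserting
$2\p_\pm\phi=\pm e^{\rho\pm\beta}\sqrt Y$ into (\ref{e2}) gives
\begin{equation}
\dot\rho+2\V_Y\dot\phi=\beta'+\V\dot\phi/Y,\qquad
\rho'+2\V_Y\phi'=\dot\beta+\V\phi'/Y .
\end{equation}
Varying (\ref{beta}), with $\delta Y=2\V\delta\phi-2Y\delta M/W$, gives
\begin{align}
\phi'\delta\rho&=\delta\phi'-\dot\phi\,\delta\beta
+\phi'\left(\delta M/W-\V\delta\phi/Y\right),\\
\dot\phi\,\delta\rho&=\delta\dot\phi-\phi'\delta\beta
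+\dot\phi\left(\delta M/W-\V\delta\phi/Y\right).
\end{align}
The terms containing $\V$ cancel, and we obtain
\begin{align}
\theta^t&=-\delta\dot\phi-(\dot\phi/W)\,\delta M-\beta'\delta\phi
+\phi'\delta\beta,\\
\theta^x&=\delta\phi'+(\phi'/W)\,\delta M+\dot\beta\,\delta\phi
-\dot\phi\,\delta\beta .\label{thx}
\end{align}
Since $\dot\phi/W=T'$ and $\phi'/W=\dot T$, the symplectic current on the space
of solutions is
\begin{equation}
\delta\theta^t=\p_x\Omega,\qquad\delta\theta^x=-\p_t\Omega,\qquad
\Omega=\delta M\wedge\delta T+\delta\phi\wedge\delta\beta .\label{Om}
\end{equation}
Thus $\Omega(t,x)$ is the contribution of the outer end of a time slice to the
canonical symplectic form, and $-\p_t\Omega$ is the flux through that end.

Near the boundary $T=F+O(x^2)$, $y=x/a+O(x^3)$ and $\beta=-x\dot a/a+O(x^3)$.
Using $\delta\phi=W\delta y+\p_M\Phi\,\delta M$ we find
\begin{gather}
\Omega=\delta M\wedge\delta F+W\,\delta y\wedge\delta\beta
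+\p_M\Phi\;\delta M\wedge\delta\beta+O(x^2),\label{exp1}\\
W\,\delta y\wedge\delta\beta
=y^2W\left[\frac{\delta a\wedge\delta\dot a}{a}+O(x^2)\right].\label{exp2}
\end{gather}

We can now state the problem precisely. A \emph{boundary condition} is
identified with the set $\B$ of pairs $(M,F)$ which it admits. We assume only
that $\B$ is a connected smooth family, of finite or infinite dimension. It is
understood to be invariant under constant shifts of $F$, which do not change
(\ref{sol}). We call $\B$ \emph{conservative} if, on any two variations tangent
to $\B$, the form $\Omega$ has a finite limit $\Omega_0$ as $x\to0$, and this
limit is independent of $t$.

An \emph{asymptotic isometry algebra} of $\B$ is a Lie algebra $\g$ of
functions $\e(t)$ such that each $\delta_\e$ is tangent to $\B$, preserves
$\Omega_0$, and is generated by a surface charge:
\begin{equation}
\delta Q[\e]=\Omega_0(\delta,\delta_\e).\label{Q}
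\end{equation}
The charges are conserved, because the right side may be evaluated at any time.
The Lie derivative of (\ref{Q}) along $\delta_\eta$ gives the usual relation
\begin{equation}
Q\big[[\e,\eta]\big]=\Omega_0(\delta_\eta,\delta_\e)+{\rm const}.\label{rep}
\end{equation}
The representation is \emph{singlet} if all the charges are constant on $\B$.

In the rest of this section we consider the AdS models of the form (\ref{UV}),
with $V$ of fixed sign near $\phi_\infty$. In terms of (\ref{w}) we may take
\begin{equation}
Y=e^\chi(w-2M),\qquad W=w-2M .
\end{equation}
The function $w$ is monotonic near $\phi_\infty$ and exceeds $2M$. If it had a
finite limit $w_\infty$, then $y^2W^2/Y$ would behave as
$e^{-\chi}(\phi_\infty-\phi)^2/(w_\infty-2M)$, and (\ref{model}) could not hold
for two different masses. So $w$ increases to infinity. Differentiating
(\ref{y}) with respect to $M$ then gives
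\begin{equation}
0<\p_M\Phi=2W(y)\int_y^0\frac{dz}{W(z)}\leq2|y| .
\end{equation}
Hence the third term of (\ref{exp1}) always tends to zero, and the model enters
$\Omega_0$ only through the function $y^2W$.

Suppose that $y^2W\to\kappa$ with $0<\kappa<\infty$. Integrating $\p_y\Phi=W$
gives $\phi\sim\kappa/|y|$, and so $w\sim\phi^2/\kappa$. Conversely,
$w\sim\phi^2/\kappa$ gives $|y|\sim\kappa/\phi$ and $y^2W\to\kappa$. Thus
$y^2W$ has a finite positive limit exactly in the JT class. Since (\ref{model})
reads $\mu^2y^2W\sim e^\chi$, an equivalent condition is that $\int Ud\phi$
converges at the boundary.

For the family (\ref{hotta}) with $\lambda\neq0$, the sign reversal described
above lets us take $\lambda<0$. Then
\begin{equation}
w=\frac{\mu^2}{16\lambda^2}\left(e^{-4\lambda\phi}+U_oe^{4\lambda\phi}\right)
\label{wh}
\end{equation}
and $y^2W\to0$. If $w\propto\phi^p$, the function $y^2W$ tends to zero for
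$p>2$ and diverges for $1<p<2$.

Now let the model lie outside the JT class, and let $\B$ be conservative. Fix a
point of $\B$ and two variations $\delta_1$, $\delta_2$ at it. There are two
cases. If $y^2W\to0$, then (\ref{exp1}) and (\ref{exp2}) give at once
\begin{equation}
\Omega_0=\delta M\wedge\delta F(t).\label{MF}
\end{equation}

Otherwise $y^2W$ has no finite limit. Then (\ref{exp2}) can converge only if
$\delta_1a\,\delta_2\dot a-\delta_2a\,\delta_1\dot a=0$ for all $t$. On an
interval where $\delta_1a\neq0$, this makes $\delta_2a$ a constant multiple of
$\delta_1a$. But $y(t,x)$ and $\beta(t,x)$ depend only on the values of $a$
between $x^+$ and $x^-$. So for $t$ in such an interval and $x$ small,
$\delta y\wedge\delta\beta$ vanishes exactly on $(\delta_1,\delta_2)$. The same
is true in the interior of the zero set of $\delta_1a$. These times are dense
in $I$, and (\ref{MF}) holds at each of them. Its left side is constant and its
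right side is continuous, so (\ref{MF}) again holds for all $t$.

In both cases (\ref{act}) and (\ref{Q}) give
\begin{equation}
\delta Q[\e]=\frac{\e(t)}{a(t)}\,\delta M .\label{QM}
\end{equation}
If some charge is not constant, there is a point of $\B$ with a variation
$\delta M\neq0$. At that point (\ref{QM}) is independent of $t$ only if $\e$ is
a constant multiple of $a$. This must hold for every $\e\in\g$, and
$a\,\p_t$ is the boundary value of $\p_T$. We conclude:

\medskip\noindent
{\bf (A)} {\it In an AdS model (\ref{UV}) outside the JT class, an asymptotic
isometry algebra of a conservative boundary condition is either singlet, or one
dimensional and generated by the translation of the Killing time.}

\medskip
Field dependent parameters do not give a nonabelian algebra of charges either.
Equation (\ref{MF}) implies $\Omega_0(\delta_\e,\delta_\eta)=0$ for them as
well, so all the charges commute.

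When $y^2W\to0$ both alternatives in (A) occur. Fixing $M$ leaves all $\e$ as
symmetries with constant charges, while fixing $a=1$ leaves time translation
with $Q[1]=M$. These are the two kinds of boundary condition in \cite{Ho}.

\section{Models of JT Class}

Let $y^2W\to\kappa$ with $0<\kappa<\infty$, and put $q=\sqrt a$. The limit of
(\ref{exp1}) is
\begin{equation}
\Omega_0=\delta M\wedge\delta F+4\kappa\,\delta q\wedge\delta\dot q .
\label{OJT}
\end{equation}
Using $\dot F=q^{-2}$, its time derivative can be written as
\begin{equation}
\dot\Omega_0=-2\kappa\,\delta a\wedge\delta u,\qquad
u=-\frac{\ddot q}{q}-\frac{M}{2\kappa q^4}.\label{flux}
\end{equation}
So $\B$ is conservative exactly when $\delta a\wedge\delta u=0$ at each time.
From $\delta_\e q=\e\dot q-\frac12\dot\e q$ we get
\begin{equation}
\delta_\e u=\e\dot u+2\dot\e u+\tfrac12\dddot\e .\label{du}
\end{equation}

Suppose that $\B$ is conservative, $1\in\g$ and $\dim\g\geq2$. At a point where
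$\e$ has order three, $\delta_\e a=0$ and $\delta_\e u\neq0$. At a point where
it has order one, $\delta_\e a\neq0$. By (\ref{flux}) these two orders cannot
occur at the same point. The lemma therefore gives $\g\subset\s_\nu$.

The lemma also provides, for each time $t$, an element with $\e(t)=0$ and
$\dot\e(t)=1$. At that time $\delta_\e a=-a$ and, by (\ref{snu}),
$\delta_\e u=2(u-\nu)$. Pairing it with an arbitrary variation tangent to $\B$,
the vanishing of (\ref{flux}) requires
\begin{equation}
2(u-\nu)\delta a+a\,\delta u=0,\qquad\mbox{that is,}\qquad
\delta\left[a^2(u-\nu)\right]=0 .
\end{equation}
Hence $a^2(u-\nu)$ is the same function of $t$ for all members of $\B$. Taking
$\delta$ to be time translation shows that this function is a constant, which
we call $-M_0/2\kappa$. Every member of $\B$ therefore satisfies
\begin{equation}
\ddot q+\nu q+\frac{M-M_0}{2\kappa q^3}=0 .\label{dff}
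\end{equation}
This is the equation of conformal mechanics \cite{DFF,CCKM}.

Conversely, let us impose (\ref{dff}) as the boundary condition. For $M<M_0$
the force at small $q$ is repulsive, so all solutions stay positive and exist
for all time. They form a four dimensional phase space with coordinates $M$,
$F$, $q$, $\dot q$ at a fixed time, on which (\ref{OJT}) is nondegenerate. It
is conservative because $u$ is a function of $a$. By (\ref{act}) and (\ref{du}),
\begin{equation}
\delta_\e\left[a^2(u-\nu)\right]
=\e\,\p_t\left[a^2(u-\nu)\right]+\tfrac12a^2\left(\dddot\e+4\nu\dot\e\right),
\end{equation}
so $\delta_\e$ is tangent to it exactly for $\e\in\s_\nu$. From (\ref{OJT}),
\begin{equation}
\Omega_0(\delta,\delta_\e)=
\e\left(\frac{\delta M}{q^2}+4\kappa\ddot q\,\delta q
-4\kappa\dot q\,\delta\dot q\right)
+2\kappa\dot\e\,\delta(q\dot q)-\kappa\ddot\e\,\delta(q^2).
\end{equation}
After eliminating $\ddot q$ with (\ref{dff}), this is the variation of
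\begin{equation}
Q[\e]=\e E+2\kappa\dot\e\,q\dot q-\kappa\ddot\e\,q^2,\qquad
E=\frac{M-M_0}{q^2}-2\kappa\left(\dot q^2+\nu q^2\right).\label{charges}
\end{equation}
The three charges are independent functions on the phase space. For
$\nu=\mu^2/4$, evaluating them at $t=0$ gives the Casimir invariant
\begin{equation}
Q[1]^2-Q[\cos\mu t]^2-Q[\sin\mu t]^2=2\kappa\mu^2(M_0-M).\label{cas}
\end{equation}

For $\nu>0$ there are no positive solutions on the whole line with $M\geq M_0$.
Indeed, such a solution would have $\ddot q+\nu q\leq0$, whereas
\begin{equation}
\int_0^{\pi/\sqrt\nu}(\ddot q+\nu q)\sin(\sqrt\nu\,t)\,dt
=\sqrt\nu\left[q(0)+q(\pi/\sqrt\nu)\right]>0 .
\end{equation}
So $M<M_0$, and (\ref{charges}) gives $E<0$. This proves:

\medskip\noindent
{\bf (B)} {\it In a model of JT class, let a conservative boundary condition
have $1\in\g$ and $\dim\g\geq2$. Then $\g\subset\s_\nu$ and (\ref{dff}) holds,
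for some constants $\nu$ and $M_0$. Conversely, (\ref{dff}) defines a
conservative boundary condition with a canonical nonsinglet representation of
$\s_\nu$. If $\nu>0$ and $I$ is the whole line, the energy is negative (for
$G>0$ and $\phi\to+\infty$).}

\medskip
The JT model has $w=\mu^2\phi^2$ and $\kappa=1/\mu^2$. The reference solution
$\phi=-\cot\mu x$ of \cite{Ho} has $M=-\mu^2/2$ and $q^2=\mu$. It obeys
(\ref{dff}) with $\nu=\mu^2/4$ and $M_0=0$. Equations (\ref{charges}) and
(\ref{cas}) give the energy $-\mu$ and the Casimir invariant $\mu^2$, in
agreement with \cite{Ho}. The hybrid representation constructed there is the
orbit of this solution. It is therefore one level set of $M$ in an ordinary
canonical phase space.

The criterion for $SO(1,2)$ extends to all AdS models (\ref{gen}), without any
estimate on $\p_M\Phi$. Let $\s_\nu$ be an asymptotic isometry algebra of a
conservative $\B$. On a pair $(\delta_\e,\delta_\eta)$ the terms of $\Omega$
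containing $\delta M$ vanish, and only (\ref{exp2}) remains. If $\e$ and $\eta$
have orders one and two at $t$, then $\delta a\wedge\delta\dot a\neq0$ there by
(\ref{act}). So $y^2W$ has a finite limit $\kappa(M)\geq0$ for each mass which
occurs in $\B$.

If this limit is always zero, then $\Omega_0(\delta_\e,\delta_\eta)=0$ for all
pairs. By (\ref{rep}) the charge of every bracket is then constant. Brackets
span $\s_\nu$, so the representation is singlet. If instead
$0<\kappa(M_1)<\infty$ for one mass $M_1$, we impose $M=M_1$ together with
(\ref{dff}) for some $M_0>M_1$. Then $\delta M=0$, the limit (\ref{OJT}) holds,
and the charges are again (\ref{charges}). Hence:

\medskip\noindent
{\bf (C)} {\it An AdS model (\ref{gen}) has a conservative boundary condition
with a nonsinglet representation of $\s_\nu$ if and only if $y^2W$ has a finite
positive limit as $y\to0$ for at least one value of $M$.}

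\section{Models with Boundary Terms}

Boundary terms with time derivatives contribute to the symplectic form. So do
additional boundary variables and matter fields. We now apply the definitions
of section 3 to the total form $\Omega_0$.

We require only that it be \emph{local}, in the following sense. There is an
integer $N$ such that $\Omega_0(\delta,\delta_\e)$, computed at time $t$,
vanishes whenever $\e$ and its first $N$ derivatives vanish at $t$. This holds
if the surface term at finite $x$ contains finitely many derivatives of
$\e(x^\pm)$, with coefficients bounded by a fixed power of $1/|x|$.

Let $\B$ be conservative. Suppose that $1\in\g$ and that $\g$ lies in no
$\s_\nu$. By the lemma there is a time $t_0$ at which some $\e\in\g$ has order
$N+1$. Evaluating (\ref{Q}) at $t_0$ shows that $Q[\e]$ is constant. Since
$\dot\e=[1,\e]$, equation (\ref{rep}) shows that $Q[\dot\e]$ is constant too,
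and the same follows for all higher derivatives of $\e$.

The first $N+1$ derivatives of $\e$ have the orders $N,N-1,\dots,0$ at $t_0$.
Any $\eta\in\g$ is therefore a combination of them plus a remainder which
vanishes at $t_0$ together with its first $N$ derivatives. The charge of the
remainder is constant by locality. So $Q[\eta]$ is constant, and we have:

\medskip\noindent
{\bf (D)} {\it For any local symplectic form and any conservative boundary
condition, a nonsinglet asymptotic isometry algebra containing time translation
lies in some $\s_\nu$. In particular, whenever the Virasoro symmetry survives,
its representation is singlet.}

\medskip
We now show that this bound is attained in every AdS model (\ref{gen}). On a
cutoff line of constant $x$, define the local quantities $M$, $\beta$ and $q$
off shell by
\begin{equation}
Y(\phi,M)=(\nabla\phi)^2,\qquad\tanh\beta=\dot\phi/\phi',\qquad
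q^{-2}=\phi'/W(\phi,M).
\end{equation}
On shell $q^{-2}=\dot T$, which tends to $\dot F$, so $q$ tends to the variable
of section 4. With these definitions, the derivation of (\ref{thx}) holds for
an arbitrary variation around a solution. (If the variation leaves the
conformal gauge, $e^\rho$ is to be read as the lapse of the induced metric and
$e^{-\rho}\phi'$ as the normal derivative of $\phi$.)

We add to the action
\begin{equation}
S_b=\int dt\left[-\phi'+\beta\dot\phi-\frac{M-M_0}{q^2}
-2k\left(\dot q^2-\nu q^2\right)\right],\label{Sb}
\end{equation}
with constants $k\neq0$, $\nu$ and $M_0$. By (\ref{thx}), the boundary part of
$\delta(S+S_b)$ is the time integral of
\begin{equation}
4k\left[\ddot q+\nu q+\frac{M-M_0}{2kq^3}\right]\delta q
+\p_t\left(\beta\,\delta\phi-4k\dot q\,\delta q\right).\label{var}
\end{equation}
We leave $q$ free. In the limit $x\to0$, the first term then imposes
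(\ref{dff}) with $\kappa$ replaced by $k$. The total derivative adds
$-\delta\phi\wedge\delta\beta+4k\,\delta q\wedge\delta\dot q$ to the symplectic
form. This cancels the second term of $\Omega$ in (\ref{Om}) exactly, before
the limit is taken. The total is
\begin{equation}
\delta M\wedge\delta T+4k\,\delta q\wedge\delta\dot q\ \longrightarrow\
\delta M\wedge\delta F+4k\,\delta q\wedge\delta\dot q .
\end{equation}

This is (\ref{OJT}) with $\kappa$ replaced by $k$, however $y^2W$ behaves. The
derivation of (\ref{charges}) and (\ref{cas}) therefore applies without change,
and the solutions exist for all time when $k(M-M_0)<0$. Unlike $\kappa$, the
constant $k$ may have either sign. For $k<0$, $\nu=\mu^2/4$ and $M>M_0$ we find
\begin{equation}
E=\frac{M-M_0}{q^2}+2|k|\left(\dot q^2+\frac{\mu^2}{4}q^2\right)
\geq\mu\sqrt{2|k|(M-M_0)}>0 .
\end{equation}
If the overall sign of the action was reversed in section 3, we take $k>0$ and
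$M<M_0$ instead. Thus:

\medskip\noindent
{\bf (E)} {\it Every AdS model (\ref{gen}), supplemented by the boundary term
(\ref{Sb}), has a canonical nonsinglet representation of $so(1,2)$ with finite
conserved charges. The constants can be chosen so that the solutions exist for
all boundary times and have positive energy.}

\medskip
Finally we return to the family (\ref{hotta}) with $\lambda<0$ and $U_o>0$.
Here one can also arrange that every admitted solution has exactly the global
AdS metric, so that the symmetry acts by true isometries.

Put $r=e^{-4\lambda\phi}/4|\lambda|$. From (\ref{wh}) we find
\begin{equation}
\frac{dr}{dy}=\frac{W^2}{Y}
=\mu^2\left(r-\frac{4|\lambda|M}{\mu^2}\right)^2+\frac{\omega^2}{\mu^2},
\qquad\omega^2=\frac{\mu^4U_o}{16\lambda^2}-16\lambda^2M^2 .
\end{equation}
On the mass interval where $\omega^2>0$, integration gives
\begin{equation}
e^{2\rho}=\frac{\omega^2\dot F(x^+)\dot F(x^-)}{\mu^2\sin^2\omega y}.
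\label{met}
\end{equation}
We use the freedom to relabel the mass. Under $M\to\tilde M(M)$, both $y$ and
$F$ are divided by $d\tilde M/dM$. So (\ref{met}) keeps its form, with
$\tilde\omega=\omega\,d\tilde M/dM$. We choose
\begin{equation}
\tilde M=M_0-\frac{j^2}{2k},\qquad
j=\int\frac{dM}{\omega}
=j_0+\frac{1}{4|\lambda|}\arcsin\frac{16\lambda^2M}{\mu^2\sqrt{U_o}},
\end{equation}
where $j_0$ is such that $j/k<0$ on the whole interval. Then
$\tilde\omega=-j/k>0$.

We use this label in (\ref{Sb}), with $\nu=\mu^2/4$, and let $y$, $F$ and $q$
refer to it. The boundary equation becomes
\begin{equation}
\ddot q+\frac{\mu^2}{4}q=\frac{\tilde\omega^2}{4q^3}.
\end{equation}
It says that $\psi=q\,e^{i\tilde\omega F/2}$ obeys $\ddot\psi+\mu^2\psi/4=0$.
As a function of $x^+$, the quantity ${\rm Im}[\psi(x^+)\bar\psi(x^-)]$ obeys
the same equation. It vanishes at $x^+=x^-$ with slope $\tilde\omega/2$.
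Therefore
\begin{equation}
q(x^+)\,q(x^-)\sin\tilde\omega y=\frac{\tilde\omega}{\mu}\sin\mu x ,
\end{equation}
and (\ref{met}) reduces to $e^{2\rho}=1/\sin^2\mu x$.

The AdS isometries leave this metric fixed and move the dilaton. Their charges
are given by (\ref{charges}) with $\kappa$ and $M$ replaced by $k$ and
$\tilde M$, and the Casimir invariant is $\mu^2j^2$. This is the counterpart,
for $\lambda\neq0$, of the representation found in \cite{Ho} for the JT model.
By (A), it cannot be obtained without a boundary contribution to the symplectic
form.

\end{document}
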